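\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fb}{\overline{f}}
\newcommand{\tb}{\overline{t}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Mart\'i--Nart formula for orbits of rational $n$-sets of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
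\maketitle

\begin{abstract}
Mart\'i and Nart expressed the generating functions for the $\PGL_{N+1}(k)$-orbits of rational $n$-sets and $n$-multisets of $\PP^N$, over a finite field $k$, in terms of certain weighted posets. We give a short elementary proof of their formulas, for all $N$ and $k$. It rests on the eigenspaces of the powers of a matrix and on one Lagrange resolvent.
\end{abstract}

\section*{Introduction}

Several classification problems in geometry come down to classifying finite sets of points of a projective space up to linear transformations \cite{DO}. Over a field $k$ that is not algebraically closed, the relevant sets are the \emph{rational} ones: the Galois group must preserve the set, but it may permute its points. The branch locus of a hyperelliptic curve over $k$ is a typical example.

Let $k=\mathbb F_q$ and $\Gamma=\PGL_{N+1}(k)$. Write $t_N(n)$ for the number of $\Gamma$-orbits of rational $n$-sets of $\PP^N(\kb)$, and $\tb_N(n)$ for the corresponding number for $n$-multisets. For sets all of whose points are rational, the analogous count is a problem on cycle indices \cite{Fr}. The numbers $t_1(n)$ were found by L\'opez, Maisner, Nart and Xarles \cite{LMNX}, and their method was applied to hyperelliptic curves in \cite{N,DN}. Mart\'i and Nart \cite[Theorem 4.4]{MN} solved the problem in every dimension. They distributed the conjugacy classes of $\Gamma$ into \emph{subtypes} $\al$, each with a mass $M_\al$ and a poset $\LL(\al)$ of linear subvarieties, and obtained
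\[
\sum_{n\ge0}t_N(n)x^n=\sum_{\al}M_\al\prod_{V\in\LL(\al)}f_{V^0}\bigl(x^{\exp V\deg V}\bigr),
\]
together with the analogue for multisets. Here $f_{V^0}$ counts the rational $n$-sets of a stratum $V^0\subseteq V$. The purpose of this paper is to give a simpler proof of this result (Theorem \ref{main}).

We keep the outline of \cite{MN}: apply the Cauchy--Frobenius formula, stratify $\PP^N$ for each $\ga\in\Gamma$, and compare each stratum with its quotient by $\ga$. In that paper two steps carry the difficulty. The comparison with the quotient is proved for affine space by means of the rational canonical form and additive equations, then transferred to $\PP^N$, and then to the strata by inclusion and exclusion. The stratification depends on a classification of invariant subspaces, an auxiliary poset of sets of eigenvalues, and a lattice property. We replace these steps by two observations about a matrix $A$ that represents $\ga$.
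\begin{enumerate}
\item An explicit polynomial in $A$ carries the rational points onto the points where Frobenius acts as $\ga$. Being a polynomial in $A$, it preserves every invariant subspace, so the comparison can be made directly on each stratum.
\item If the $\ga$-orbit of a point has length $d$, the stratum of that point is determined by the eigenspace of $A^d$ that contains it.
\end{enumerate}
No canonical form is used, and elements of order divisible by the characteristic need no special treatment. Besides linear algebra, the Cauchy--Frobenius formula and M\"obius inversion, we use only the normal basis theorem and the nondegeneracy of the trace form of a finite field.

The tool behind the first observation is classical. Lemma \ref{resolvent} is an explicit instance of Lang's theorem \cite{L}, and the sum that proves it is the resolvent familiar from Hilbert's Theorem 90 \cite[Ch.~X, \S1]{S}; the same sum solves Lang's equation in a cyclic group algebra in \cite{KW}. Counting points of a quotient through twists of Frobenius is also standard. It appears in \cite[Proposition 2.5]{MN} and, combined with Lang's theorem, in \cite[\S5]{BP}. For $N=1$, the comparison with the quotient is deduced from L\"uroth's theorem in \cite[\S1]{DN}, and Lang's theorem is applied to the orbits of subgroups of $\PGL_2(k)$ in \cite{GM}. Our contribution is to take the twisting matrix inside $\kb[A]$ and to combine this with the description of the strata by eigenspaces.

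Section \ref{s1} collects the formal properties of the generating functions. Sections \ref{s2} and \ref{s3} establish the two observations, and section \ref{s4} deduces the theorem. Section \ref{s5}, which is not needed for the proof, contains a formula free of posets and an example.

\medskip
\noindent{\bf Conventions and notation.}
The field $k=\mathbb F_q$ has characteristic $p$, and $k_r\subseteq\kb$ is its extension of degree $r$. The Frobenius map $\sg(a)=a^q$ acts on points and matrices entry by entry. We write $\PP^N$ for $\PP^N(\kb)$; a set or multiset of its points is \emph{rational} if it is $\sg$-stable. A \emph{linear subvariety} is a nonempty projective subspace $V\subseteq\PP^N$, and $\deg V$ is the least $r\ge1$ with $\sg^r(V)=V$. For $\ga\in\Gamma$ we always denote by $A\in\GL_{N+1}(k)$ a representative, and by $O_\ga(P)$ the orbit of $P$ under $\langle\ga\rangle$. Note that $\ga$ commutes with $\sg$.

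\section{Rational $n$-sets and orbits of Frobenius}\label{s1}

Let $\tau$ be a permutation of a set $Y$. Assume that its orbits are finite and that the set $Y^{\tau^s}$ of fixed points of $\tau^s$ is finite for every $s\ge1$. Let $f_Y(x)$ and $\fb_Y(x)$ be the generating functions, by size, of the finite $\tau$-stable subsets and multisets of $Y$. These are made of whole $\tau$-orbits $O$, so
\begin{equation}\label{euler}
f_Y(x)=\prod_O\bigl(1+x^{|O|}\bigr),\qquad \fb_Y(x)=\prod_O\bigl(1-x^{|O|}\bigr)^{-1}.
\end{equation}
We treat both cases together: $F$ stands for $f$ or $\fb$, and a \emph{configuration} is accordingly a finite set or a finite multiset. The following facts are well known (compare \cite[\S1 and Proposition 3.8]{MN}).

\begin{lem}\label{formal}
\begin{enumerate}
\item[(a)] If $Y$ is the disjoint union of $\tau$-stable sets $Y'$ and $Y''$, then $F_Y=F_{Y'}F_{Y''}$.
\item[(b)] The numbers $|Y^{\tau^s}|$ determine $F_Y$. Explicitly,
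\[
\log\fb_Y(x)=\sum_{s\ge1}|Y^{\tau^s}|\,\frac{x^s}{s},\qquad f_Y(x)=\frac{\fb_Y(x)}{\fb_Y(x^2)}.
\]
\item[(c)] If $Y=Z\sqcup\tau(Z)\sqcup\dots\sqcup\tau^{r-1}(Z)$ and $\tau^r(Z)=Z$, then $F_Y(x)=F_Z(x^r)$, where $Z$ carries the permutation $\tau^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) and the second formula of (b) are immediate from (\ref{euler}). An orbit $O$ contributes $\sum_{j\ge1}x^{j|O|}/j$ to $\log\fb_Y$. This equals the sum of $|O|x^s/s$ over those $s$ for which $\tau^s$ fixes the points of $O$, which gives the first formula. In (c), the map $O\mapsto O\cap Z$ is a bijection from the $\tau$-orbits of $Y$ to the $\tau^r$-orbits of $Z$, and it divides lengths by $r$.
\end{proof}

A $\sg$-stable set will always carry $\tau=\sg$. A linear subvariety $V$ of degree $r$ will carry $\tau=\sg^r$, the Frobenius of its field of definition. The reduced echelon basis of the cone over $V$ is unique, hence fixed by $\sg^r$. Thus $|V^{\tau^s}|=\sum_{j=0}^{\dim V}q^{rsj}$, and (b) gives
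\begin{equation}\label{linear}
f_V(x)=\prod_{j=0}^{\dim V}\frac{1-q^{j\deg V}x^2}{1-q^{j\deg V}x},\qquad
\fb_V(x)=\prod_{j=0}^{\dim V}\frac{1}{1-q^{j\deg V}x}.
\end{equation}

\section{Rational $n$-sets fixed by an automorphism}\label{s2}

Fix $\ga\in\Gamma$. Call a subset of $\PP^N$ \emph{admissible} if it is obtained from $\ga$-invariant linear subvarieties by finitely many unions and differences. If $U$ is admissible and $\sg$-stable, let $\Phi_{\ga,U}(x)$ be the generating function of the rational configurations of $U$ that are fixed by $\ga$. The next result corresponds to \cite[Corollary 2.4]{MN}.

\begin{thm}\label{fixed}
Let $U$ be admissible and $\sg$-stable, and suppose that every $\ga$-orbit in $U$ has length $d$. Then $\Phi_{\ga,U}(x)=F_U(x^d)$.
\end{thm}

The proof depends on one matrix.

\begin{lem}\label{resolvent}
Let $r\ge1$ and $\tau=\sg^r$. There is an invertible matrix $H\in\kb[A]$ such that $\tau(H)=AH$.
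\end{lem}

\begin{proof}
Let $m$ be the order of $A$. The Galois group of $k_{rm}/k_r$ is cyclic of order $m$, generated by $\tau$. By the normal basis theorem, some $\theta\in k_{rm}$ has conjugates $\tau^l(\theta)$, $l\in\Z/m\Z$, that form a basis over $k_r$. The trace form of $k_{rm}/k_r$ is nondegenerate, so there is $\eta\in k_{rm}$ such that $\Tr(\eta\,\tau^l(\theta))$ equals $1$ for $l=0$ and $0$ for $l\ne0$. With all indices in $\Z/m\Z$, put
\[
H=\sum_j\tau^j(\theta)A^{-j},\qquad H'=\sum_j\tau^j(\eta)A^{j}.
\]
Then $H\in\kb[A]$, since $A^{-1}=A^{m-1}$, and
\[
\tau(H)=\sum_j\tau^{j+1}(\theta)A^{-j}=AH,\qquad
H'H=\sum_l\Tr\bigl(\eta\,\tau^l(\theta)\bigr)A^{-l}=I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Frobenius permutes the set $U/\ga$ of $\ga$-orbits in $U$. A rational configuration of $U$ fixed by $\ga$ is the same thing as a $\sg$-stable configuration of $U/\ga$, with the size multiplied by $d$. Hence $\Phi_{\ga,U}(x)=F_{U/\ga}(x^d)$. By Lemma \ref{formal}(b), it suffices to show that each $\tau=\sg^r$ has as many fixed points on $U/\ga$ as on $U$.

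The orbit of $P\in U$ is $\tau$-stable if and only if $\tau(P)=\ga^i(P)$ for some $0\le i<d$, and this $i$ is unique. So the union of the $\tau$-stable orbits is
\[
U_0\sqcup\dots\sqcup U_{d-1},\qquad U_i=\{P\in U:\tau(P)=\ga^i(P)\}.
\]
Let $h$ be the automorphism of $\PP^N$ given by the matrix $H$ of Lemma \ref{resolvent}. As $H$ is an invertible polynomial in $A$, the map $h$ commutes with $\ga$ and sends each $\ga$-invariant linear subvariety onto itself. In particular $h(U)=U$. Moreover $\tau h=\ga h\tau$, and therefore
\[
\tau(h^iQ)=\ga^ih^i(\tau Q)\qquad\text{for all }Q\in U.
\]
This shows that $h^iQ\in U_i$ if and only if $Q\in U_0$. Thus the union above has $d\,|U_0|$ points, and it consists of exactly $|U_0|=|U^\tau|$ orbits.
\end{proof}

\section{Proper subvarieties as eigenspaces}\label{s3}

We keep $\ga$ fixed and recall the definitions of \cite{MN}.

\begin{defn}
The \emph{exponent} $\exp V$ of a $\ga$-invariant linear subvariety $V$ is the order of $\ga|_V$. We call $V$ \emph{proper} if no strictly larger $\ga$-invariant linear subvariety has the same exponent. For $V$ proper, $V^0$ is the set of points of $V$ that lie in no proper subvariety $W\subsetneq V$.
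\end{defn}

We regard the eigenspaces of a power $A^e$ as linear subvarieties of $\PP^N$. They are pairwise disjoint and $\ga$-invariant. A linear map that fixes every line of a vector space is a scalar. Consequently, for a $\ga$-invariant linear subvariety $W$,
\begin{equation}\label{scalar}
\exp W\text{ divides }e\iff W\text{ lies in an eigenspace of }A^e.
\end{equation}
For $P\in\PP^N$ with $|O_\ga(P)|=d$, let $V_P$ be the eigenspace of $A^d$ that contains $P$.

\begin{prop}\label{eigen}
\begin{enumerate}
\item[(a)] A $\ga$-invariant linear subvariety of exponent $e$ is proper if and only if it is an eigenspace of $A^e$. In particular, there are finitely many proper subvarieties.
\item[(b)] $V_P$ is the smallest proper subvariety containing $P$, and $\exp V_P=|O_\ga(P)|$. In particular, $V^0=\{P:V_P=V\}$ for every proper $V$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\exp V=e$. By (\ref{scalar}), $V$ lies in an eigenspace $E$ of $A^e$, and $e\mid\exp E\mid e$. Every invariant $W\supseteq V$ of exponent $e$ also lies in an eigenspace of $A^e$, which can only be $E$. So $V$ is proper exactly when $V=E$. Finiteness follows because $e$ divides the order of $\ga$.

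(b) Let $d=|O_\ga(P)|$. The exponent of $V_P$ divides $d$ by (\ref{scalar}), and it is a multiple of $d$ because $P\in V_P$. Hence $\exp V_P=d$, and $V_P$ is proper by (a). Let $W\ni P$ be proper, of exponent $e$. Then $d\mid e$, so $V_P$ lies in an eigenspace of $A^e$. By (a), $W$ is an eigenspace of $A^e$ too. Both contain $P$, so they coincide and $V_P\subseteq W$.
\end{proof}

Since $\sg$ commutes with $\ga$, it permutes the proper subvarieties, preserving inclusions and the \emph{weight} $(\dim V,\exp V,\deg V)$. Thus $\sg(V^0)=\sg(V)^0$. Like $V$, the set $V^0$ will carry the permutation $\sg^{\deg V}$; that is, $F_{V^0}$ is taken over the field of definition of $V$.

\begin{defn}
The poset $\LL_\ga$ is the set of $\sg$-orbits of proper subvarieties. We name a node by any of its members, and set $W\le V$ if $W\subseteq\sg^i(V)$ for some $i$. For a node $V$ of degree $r$, let
\[
V_G=\bigcup_{0\le i<r}\sg^i(V),\qquad V_G^0=\bigcup_{0\le i<r}\sg^i(V^0).
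\]
\end{defn}

\begin{cor}\label{strata}
Each $V_G^0$ is admissible and $\sg$-stable, and its $\ga$-orbits have length $\exp V$. Moreover,
\begin{gather}
\PP^N=\bigsqcup_{V\in\LL_\ga}V_G^0,\qquad V_G=\bigsqcup_{W\le V}W_G^0,\label{partition}\\
F_{V_G}(x)=F_V\bigl(x^{\deg V}\bigr),\qquad F_{V_G^0}(x)=F_{V^0}\bigl(x^{\deg V}\bigr).\label{induced}
\end{gather}
\end{cor}

\begin{proof}
Admissibility and stability are clear. By Proposition \ref{eigen}(b), a point $P$ lies in $V_G^0$ if and only if $V_P$ represents the node $V$, and it lies in $V_G$ if and only if $V_P\le V$. This gives the orbit lengths and (\ref{partition}). The subvarieties $\sg^i(V)$, $0\le i<\deg V$, are distinct eigenspaces of $A^{\exp V}$, hence disjoint. So (\ref{induced}) follows from Lemma \ref{formal}(c).
\end{proof}

\section{The generating functions}\label{s4}

Let $\mathcal C$ be a set of representatives of the conjugacy classes of $\Gamma$, and let $\Gamma_\ga$ be the centralizer of $\ga$.

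\begin{defn}[{\cite[Definition 4.3]{MN}}]
Two elements $\ga,\ga'\in\mathcal C$ have the same \emph{subtype} if there is an isomorphism of posets $\LL_\ga\to\LL_{\ga'}$ that preserves weights. Let $\mathcal S$ be the set of subtypes. For $\al\in\mathcal S$, put $\LL(\al)=\LL_\ga$ for any $\ga\in\al$, and $M_\al=\sum_{\ga\in\al}|\Gamma_\ga|^{-1}$.
\end{defn}

\begin{thm}[Mart\'i--Nart]\label{main}
For every $N$ and every finite field $k$,
\begin{align*}
\sum_{n\ge0}t_N(n)x^n&=\sum_{\al\in\mathcal S}M_\al\prod_{V\in\LL(\al)}f_{V^0}\bigl(x^{\exp V\deg V}\bigr),\\
\sum_{n\ge0}\tb_N(n)x^n&=\sum_{\al\in\mathcal S}M_\al\prod_{V\in\LL(\al)}\fb_{V^0}\bigl(x^{\exp V\deg V}\bigr).
\end{align*}
The factors depend only on $q$ and the weighted poset $\LL(\al)$. Indeed, if $\mu$ is the M\"obius function of this poset, then
\begin{equation}\label{moebius}
F_{V^0}\bigl(x^{\deg V}\bigr)=\prod_{W\le V}F_W\bigl(x^{\deg W}\bigr)^{\mu(W,V)},
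\end{equation}
where $F_W$ is given by {\rm(\ref{linear})}.
\end{thm}

\begin{proof}
Fix $\ga$. To give a rational configuration of $\PP^N$ fixed by $\ga$ is to give one in each stratum $V_G^0$. By Theorem \ref{fixed} and Corollary \ref{strata},
\begin{equation}\label{product}
\Phi_{\ga,\PP^N}(x)=\prod_{V\in\LL_\ga}F_{V_G^0}\bigl(x^{\exp V}\bigr)=\prod_{V\in\LL_\ga}F_{V^0}\bigl(x^{\exp V\deg V}\bigr).
\end{equation}
From (\ref{partition}), (\ref{induced}) and Lemma \ref{formal}(a) we get
\[
F_V\bigl(x^{\deg V}\bigr)=\prod_{W\le V}F_{W^0}\bigl(x^{\deg W}\bigr),
\]
and M\"obius inversion in the multiplicative group $1+x\Z[[x]]$ yields (\ref{moebius}). Hence (\ref{product}) depends only on the subtype of $\ga$.

By the Cauchy--Frobenius formula, the number of orbits is the average number of fixed points. The generating function of the $\Gamma$-orbits of rational configurations is therefore
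\[
\frac1{|\Gamma|}\sum_{\ga\in\Gamma}\Phi_{\ga,\PP^N}(x)=\sum_{\ga\in\mathcal C}\frac{\Phi_{\ga,\PP^N}(x)}{|\Gamma_\ga|}.
\]
Substituting (\ref{product}) and collecting the terms of each subtype gives both formulas.
\end{proof}

\section{Explicit formulas}\label{s5}

Theorem \ref{fixed} applies equally well to the coarser stratification by orbit length. This expresses the contribution of $\ga$ through the ordinary M\"obius function $\mu(n)$.

\begin{prop}
Let $X_e\subseteq\PP^N$ be the set of fixed points of $\ga^e$. Then
\[
\Phi_{\ga,\PP^N}(x)=\prod_{d\mid\ord\ga}\ \prod_{e\mid d}F_{X_e}(x^d)^{\mu(d/e)}.
\]
Here $f_{X_e}(x)=\fb_{X_e}(x)/\fb_{X_e}(x^2)$ and
\[
\fb_{X_e}(x)=\prod_\pi\prod_{j=0}^{g_\pi-1}\bigl(1-q^{j\deg\pi}x^{\deg\pi}\bigr)^{-1},\qquad g_\pi=\frac{\dim\ker\pi(A^e)}{\deg\pi},
\]
where $\pi$ runs over the distinct monic irreducible factors over $k$ of the characteristic polynomial of $A^e$.
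\end{prop}

\begin{proof}
The set $X_e$ is the union of the eigenspaces of $A^e$. Hence the set $Y_d$ of points with $\ga$-orbit of length $d$, which is $X_d\setminus\bigcup_{e\mid d,\,e<d}X_e$, is admissible and $\sg$-stable. Theorem \ref{fixed} gives $\Phi_{\ga,\PP^N}(x)=\prod_dF_{Y_d}(x^d)$. Since $X_d=\bigsqcup_{e\mid d}Y_e$, inversion gives $F_{Y_d}=\prod_{e\mid d}F_{X_e}^{\mu(d/e)}$. Finally, the roots of $\pi$ give $\deg\pi$ eigenspaces of projective dimension $g_\pi-1$, permuted cyclically by $\sg$, and we apply Lemma \ref{formal} and (\ref{linear}).
\end{proof}

\begin{exa}
Let $N=2$ and $A=\diag\left(\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right),\lambda\right)$, where $\lambda\in k^*$ has order $d>1$. The eigenspaces of the powers of $A$ are:
\begin{itemize}
\item the two fixed points $P$ and $Q$, with eigenvalues $1$ and $\lambda$, of exponent $1$;
\item the line $L\ni P$ of the unipotent block, of exponent $p$;
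\item the line $L'$ through $P$ and $Q$, of exponent $d$;
\item the whole plane, of exponent $pd$.
\end{itemize}
By Proposition \ref{eigen} these are the nodes of $\LL_\ga$, and all have degree one. The strata are $P$, $Q$, $L\setminus\{P\}$, $L'\setminus\{P,Q\}$ and $\PP^2\setminus(L\cup L')$. For sets, (\ref{product}) becomes
\[
(1+x)^2\,f_{\Aff^1}(x^p)\,f_{\Aff^1\setminus\{0\}}(x^d)\,f_{\Aff^2\setminus\Aff^1}(x^{pd}),
\]
in agreement with the term of type E in \cite[Theorem 5.3]{MN}.
\end{exa}

\end{document}
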